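\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pF}{\mathsf{F}}

\title{Extremal dilatonic black holes in 4D Gauss-Bonnet gravity\\
beyond the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Purely electric extremal black holes of four dimensional dilatonic
Gauss-Bonnet gravity have been found numerically, only for dilaton coupling
$a<0.488\ldots$ and with the asymptotic dilaton fixed by the charge. Both
restrictions come from assuming an analytic horizon. We prove that for every
$0<a\le0.58$ asymptotically flat solutions with an $AdS_2\times S^2$ horizon
exist for all charges and all sufficiently negative values of the asymptotic
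dilaton. Their entropy is twice the Bekenstein-Hawking value and their
curvature invariants are bounded. The horizon has finite differentiability,
but these solutions occur as zero temperature limits of black holes with
analytic horizons. We also prove that the analytic solution has a critical
coupling, at which it ends on the linear dilaton background.
\end{abstract}

\section{Introduction}

An extremal Reissner-Nordstr\"om (RN) black hole has zero temperature and a
horizon of finite area $\mathcal A$, near which the geometry is
$AdS_2\times S^2$. A dilaton changes this picture. If the Maxwell term is
multiplied by $\e^{2a\phi}$, the horizon of the extremal electric solution
shrinks to a singular point for every $a\neq0$ \cite{GM}. Higher curvature
terms are expected to stretch it to a finite size, so that the corrected
solution joins an $AdS_2\times S^2$ throat to the uncorrected exterior
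\cite{Sen}. The throat is determined by algebraic equations. The difficulty is
to show that it is connected to flat space.

For the Gauss-Bonnet correction this problem was studied numerically by Chen,
Gal'tsov and Orlov \cite{CGO,Chen}. Starting from a Taylor series at the
horizon, they found global solutions only for
$a<a_{\rm cr}\simeq0.488219703$, with the asymptotic dilaton $\phi_\infty$
determined by the charge. The same approach was later applied to dyons
\cite{dyon} and to higher dimensions \cite{CGOO}. In Ref.~\cite{CGOO} the
bound was taken to exclude four dimensional extremal black holes at $a=1/2$
and $a=1$, the two values quoted there for the heterotic string. Ohta and
Torii \cite{OT} surveyed the non-extremal solutions at $a=1/2$, with an
additional $(\partial\phi)^4$ term, and found no extremal limit. For an action
with other four-derivative terms, extremal solutions were obtained numerically
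in Ref.~\cite{HRU}. We know of no existence proof for the solutions of
Ref.~\cite{CGO}, and of no purely electric extremal solution of their theory
above $a_{\rm cr}$.

A Taylor series omits a decaying mode with a non-integer exponent. Modes of
this kind are familiar from non-supersymmetric attractors, where they leave
the asymptotic moduli free \cite{GIJT,CPTY}. In this paper we keep that mode
and solve the global problem by a topological shooting argument of
Wa\.zewski's type \cite{Waz}. We treat the field equations as a dynamical
system, as was done in other variables in Ref.~\cite{MM}. No numerical
integration is used.

\section{Dilatonic black holes with a stretched horizon}

\subsection{Field equations}

The action is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2(\partial\phi)^2
-\e^{2a\phi}\left(F_{[2]}^2-\alpha\mathcal L_{\rm GB}\right)\right],
\end{equation}
where $\mathcal L_{\rm GB}=R^2-4R_{\mu\nu}R^{\mu\nu}
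+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $a,\alpha>0$. We consider
purely electric fields,
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+\rho^2d\Omega_2^2,\qquad
F_{tr}=q_e\,\rho^{-2}\e^{-2a\phi},\qquad q_e>0 .
\end{equation}
Let a dot denote the derivative with respect to proper radial distance. After
the gauge field is eliminated, the reduced Lagrangian of Ref.~\cite{CGO} is
proportional to
\begin{equation}\label{Lag}
N\left(\dot\rho^2+1-\rho^2\dot\phi^2-E\right)
+2\dot N\left[\rho\dot\rho+4\alpha a\,\e^{2a\phi}\dot\phi\,(1-\dot\rho^2)\right],
\qquad E=\frac{q_e^2\,\e^{-2a\phi}}{\rho^2},
\end{equation}
and its Hamiltonian must vanish. We put $k=1/a^2$ and use the scale invariant
variables
\begin{equation}
y=\frac{4\alpha\,\e^{2a\phi}}{\rho^2},\qquad u=\dot\rho,\qquad
z=-a\rho\dot\phi,\qquad h=\frac{\rho\dot N}{N},
\end{equation}
with the abbreviations
\begin{equation}
A=1+2yuz,\quad B=y(1-u^2),\quad C=2yhu,\quad \omega=2yhz,\quad K=k-B^2-BC .
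\end{equation}
The momenta conjugate to $N,\rho,\phi$ are $2\rho p$, $2Nm$, $2aN\rho n$,
where
\begin{equation}
p=u-Bz,\qquad m=u+hA,\qquad n=hB+kz .
\end{equation}
A prime will denote $d/d\tau$, with $dr=N\rho\,d\tau$. The constraint reads
$E=1-u^2-2uhA+2hBz+kz^2$, and the Euler-Lagrange equations are
\begin{equation}\label{EL}
\begin{gathered}
2(p'+up)=1+u^2-kz^2-E,\qquad m'+hm=uh-kz^2+E,\\
n'+(h+u)n=E-2hBz .
\end{gathered}
\end{equation}
They become simple in terms of
\begin{equation}
\ell=m-p=h+(B+C)z,\qquad \zeta=\ell-n=h(A-B)-(k-B)z .
\end{equation}
Substituting the constraint, we obtain the autonomous system
\begin{equation}\label{sys}
\begin{aligned}
y'&=-2y(u+z), & m'&=1-m^2+\omega(1+um-2u^2),\\
p'&=\ell p-Kz^2,\qquad & \zeta'&=4hBz-(h+u)\zeta .
\end{aligned}
\end{equation}
The Jacobian of $(p,m,n)$ with respect to $(u,z,h)$ is $-\Delta$, where
\begin{equation}
\Delta=kA^2-(1+\omega)B^2-2ABC .
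\end{equation}
Hence (\ref{sys}) defines an analytic vector field in $(y,u,z,h)$ wherever
$\Delta\ne0$. It preserves the signs of $y$ and $E$, since $E'=2E(z-u)$. An
orbit with $y,E>0$ gives a solution of the field equations for every $q_e$,
through
\begin{equation}\label{recover}
\rho^4=\frac{4\alpha q_e^2}{yE},\qquad
\e^{4a\phi}=\frac{q_e^2\,y}{4\alpha E},\qquad (\ln N)'=h .
\end{equation}
With $\chi=\zeta/\ell$ we have the identities
\begin{gather}
\xi:=\frac{Kz}{\ell}=1-B-\chi,\qquad E=1-p^2-2p\ell+(K-BC)z^2,\label{id}\\
\chi'=yWz-\frac E\ell\,\chi,\qquad W:=\frac{2h}{\ell}(1-u^2)(2-\chi).\label{chi}
\end{gather}
Solving (\ref{EL}) for $z'$ at $z=0$ gives
\begin{equation}\label{z0}
\Delta\,z'=(1-B)E+2hp\,(B+yhp)\qquad(z=0).
\end{equation}

\subsection{The horizon and infinity}

The point $\pH$ with $(y,u,z,h)=(1,0,0,1)$ is fixed. It is $AdS_2\times S^2$
with radius $\rho_0^2=2\sqrt\alpha\,q_e$. Writing $Y=1-y$, the linearized
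equations are
\begin{equation}
p'=p,\qquad Y'=4z+2p,\qquad \zeta'=4z-\zeta,\qquad m'=2z-2(m-1),
\end{equation}
with $(k-1)z=Y-\zeta$. For $a<1$ the eigenvalues are $1,\gamma,-1-\gamma,-2$,
where
\begin{equation}
\gamma(\gamma+1)=\frac{4a^2}{1-a^2},\qquad\gamma>0 .
\end{equation}
The values $\gamma=2,3,\ldots$ are the couplings at which the Taylor
coefficients of Refs.~\cite{CGO,dyon} have poles. The unstable manifold of
$\pH$ is two dimensional. It has local coordinates $(Y,p)$, and its tangent
plane satisfies
\begin{equation}\label{plane}
z=\frac\gamma4\,Y+\frac{\gamma^2}{2(\gamma+2)}\,p,\qquad
\zeta=\frac{\gamma}{\gamma+1}\,Y-\frac{2\gamma}{(\gamma+1)(\gamma+2)}\,p .
\end{equation}
Thus a one-parameter family of orbits leaves $\pH$. The series solution of
Ref.~\cite{CGO} is one member of this family.

On each of these orbits $N$ is asymptotically proportional to $\e^\tau$ as
$\tau\to-\infty$. Therefore $r$ has a finite limit $r_H$, and
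$N^2\simeq x^2/\rho_0^2$ with $x=r-r_H$, so the horizon is degenerate. In the
static orthonormal frame the curvature components are, up to sign,
$\rho^{-2}$ times $u'$, $hu$, $1-u^2$ and $h'+h^2-hu$. All curvature
invariants thus tend to their $AdS_2\times S^2$ values. In the ingoing form
$-N^2dv^2+2\,dv\,dr+\rho^2d\Omega_2^2$ the metric is continuous up to the
horizon, and so are the matter fields. If $1<\gamma<2$, that is
$1/3<a^2<3/5$, the deviation from $\pH$ is a constant vector times $\e^\tau$,
plus $O(\e^{\gamma\tau})$. Then $d\rho/dr=u/N$, $d\phi/dr=-z/(a\rho N)$ and
$dN^2/dr=2Nh/\rho$ have limits, and the fields are $C^1$ up to the horizon.

The Gauss-Bonnet term drops out on the invariant set $y=0$, where
$m'=1-m^2$ and $\zeta'=-m\zeta$. This set contains the invariant line
\begin{equation}\label{line}
y=0,\quad m=1,\quad\zeta=0,\qquad p'=\frac1k\,(1-p)\left[(k+1)p-1\right],
\end{equation}
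with fixed points $\pL$ at $p=1/(k+1)$ and $\pF$ at $p=1$. The segment between
them is the extremal solution of Ref.~\cite{GM}. The point $\pL$ is its
singular core, the linear dilaton background, and $\pF$ is flat space.

The eigenvalues at $\pF$ are $-1,-1,-2,-2$, so its basin of attraction is
open. In this basin $\rho$ grows like $\e^\tau$, while $y,E=O(\rho^{-2})$ and
$h,z,1-u=O(\rho^{-1})$. After rescaling $t$ and shifting $r$,
\begin{equation}
N^2=1-\frac{2M}r+O(r^{-2}),\qquad \rho=r+O(r^{-1}),\qquad
\phi=\phi_\infty+\frac Dr+O(r^{-2}).
\end{equation}
We define
\begin{equation}
Q_e=q_e\,\e^{-a\phi_\infty},\qquad
\varepsilon=\frac{2\sqrt\alpha\,\e^{2a\phi_\infty}}{q_e}=\frac{\rho_0^2}{Q_e^2}.
\end{equation}
The limits $\varepsilon=\lim\sqrt{y/E}$, $M/Q_e=\lim h/\sqrt E$ and
$aD/Q_e=\lim z/\sqrt E$ are approached exponentially and locally uniformly.
They are therefore continuous on the part of the basin where $y\ge0$, $E>0$.
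On the segment (\ref{line}) we have $h=kz$ and $E=h^2+kz^2$, so there
\begin{equation}\label{BPS}
\varepsilon=0,\qquad \sqrt{1+a^2}\,\frac M{Q_e}=1,\qquad \frac D{aM}=1 .
\end{equation}

Wald's entropy \cite{Wald} of a horizon in this theory is
$S=\pi(\rho_H^2+4\alpha\e^{2a\phi_H})=(1+y_H)\mathcal A/4$. At $\pH$ it equals
$\mathcal A/2$, as found in Ref.~\cite{CGO}. We can now state our results.

\medskip\noindent\textbf{Theorem.} {\itshape
For each $0<a\le0.58$ there is an $\varepsilon_0(a)>0$ such that (i) and (ii)
hold for all $q_e$ and $\phi_\infty$ with $\varepsilon<\varepsilon_0(a)$.
\begin{enumerate}
\item[(i)] There is an asymptotically flat solution with these values of $q_e$
and $\phi_\infty$ which is analytic for $r>r_H$ and has an $AdS_2\times S^2$
horizon, with $S=\mathcal A/2=4\pi\sqrt\alpha\,q_e$. Its curvature invariants
are bounded. It is continuous up to the horizon, and $C^1$ if $a>1/\sqrt3$. As
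$\varepsilon\to0$, its mass and charges approach the relations (\ref{BPS}).
\item[(ii)] There is a sequence of asymptotically flat black holes with the
same $q_e$ and $\phi_\infty$, analytic on and outside non-degenerate horizons,
with temperature $T\to0$ and $S/\mathcal A\to1/2$. It converges outside the
horizon to a solution as in (i).
\end{enumerate}
For the analytic solution of Ref.~\cite{CGO} the following holds.
\begin{enumerate}
\item[(iii)] It is asymptotically flat for small $a$. There is an
$a_c\in(0,1/\sqrt3)$ at which it runs from $\pH$ to $\pL$. For $a$ slightly
below $a_c$ it is asymptotically flat, and it approaches (\ref{BPS}) as
$a\to a_c$.
\end{enumerate}}

\subsection{Bounds on the orbits}

We construct a region on which $\Delta>0$ and which an orbit can leave only
when $p$ becomes too small or too large. All decimals below are exact numbers.
For $a\le0.58$ we have $k>2.97$, so that
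\begin{equation}
s=\frac{3.97}{k+1}\in(0,1).
\end{equation}
We write $b=y-1$ when $y\ge1$ and $Y=1-y$ when $y\le1$, and define
\begin{equation}
P=0.1+0.155Y+0.03Y^2,\qquad
\bar p=\begin{cases}sP,&y\le1,\\ 0.1s-0.15b,&y\ge1.\end{cases}
\end{equation}
Consider the points with $y\ge0$, $E\ge0$ and $0\le p\le\bar p$ which satisfy
\begin{align}
&\ell\ge\tfrac12,\qquad u\ge-\tfrac12,\tag{a}\\
&0.99+\tfrac12\min(\zeta,0)\le m\le1+0.12s,\tag{b}\\
&z\ge0\quad\text{or}\quad\zeta\le0 .\tag{c}
\end{align}
Let $\cR_+$ consist of those with $y\ge1$ and
\begin{equation}
u\le1.85p,\qquad\text{and}\qquad z\le0\ \text{ or }\
\Xi:=\chi+\tfrac34b+\tfrac78p\ge0 .\tag{d}
\end{equation}
Let $\cR_-$ consist of those with $y\le1$ and
\begin{equation}
u^2\le s(0.0325+0.1Y),\qquad \chi\ge sy\nu,\qquad \nu:=0.4Y-0.0875 .\tag{e}
\end{equation}
Put $\cR=\cR_+\cup\cR_-$.

\medskip\noindent\textbf{Lemma.} {\itshape
The set $\cR$ is compact and $\Delta>0$ on it. On $\cR_+$ the function
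$V=p+0.15b$ has $V'>0$ unless $p=z=0$. On $\cR_-$ we have $u,z\ge0$, and
$(p-sP)'>0$ where $p=sP$. An orbit with $y>0$ cannot leave $\cR$ while
$0<p<\bar p$.}

\medskip
For the last assertion we show that, when $p>0$, each of the conditions
(a)--(e) is either strict or is restored by the flow when it is saturated.

\paragraph{Step 1: general bounds.}
In $\cR$ we have $y\le5/3$, $u<0.37$ and $1/2\le\ell\le m\le1.12$. Since
$u=p+Bz$, we have $A\ge1$ unless $z<0<u$. In that case $u+B|z|=p$ gives
$1-A\le p^2/[2(1-p^2)]$. This is below $0.05$ in $\cR$ and below $0.0051$ in
$\cR_+$. So $h=(m-u)/A$ is positive and bounded, and $h<1.18$ if $u\ge0$.

For $y\le1$ it follows that $K\ge k-1-2h\max(u,0)>0$. Then
$Kz=\ell(1-B)-\zeta$ and (c) imply $z\ge0$, hence $u\ge0$. If $z>0$ then
$kz\le n=\ell(1-\chi)$ is bounded by (d) or (e). If $z<0$ then $B\ge3/4$ and
$B|z|=p-u$. Thus $\cR$ is compact.

If $u<0$, then $z<0$ and both $\Delta$ and $K$ are at least $k-y^2>0$. If
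$z\ge0$, then $h\le1.12-u$, and $Bz=u-p$ gives
\begin{equation}
\Delta/A^2\ge k-y^2\left[1+2h(3u-p)\right].
\end{equation}
In $\cR_-$ the subtracted term is at most $1+6hu<2.89$. In $\cR_+$ it is at
most $y^2(1+10.2p)\le y^2(3.55-1.53y)<2.84$. If $z<0\le u$, then
$\Delta\ge0.98k-y^2(1+4hp)>2.91-2.84$. Hence $\Delta>0$ on $\cR$. The same
estimates give $K\ge K-BC>0$ for $u\ge0$.

For $z\ge0$ we shall use
\begin{equation}\label{gen}
B+C\le1.42y,\qquad K\ge k-1.3y^2\ge K_0:=2.97-1.3y^2,\qquad E\ge1-p^2-2p\ell .
\end{equation}
The first two bounds hold because $1+2.24u-3u^2\le1.42$ and
$(1-u^2)(1+2.24u-3u^2)\le1.3$ on $[0,1/2]$. The third follows from (\ref{id}).

Finally, let $u<0$. Then $z<0$ and $\zeta\le0$, so $A\le B$. Also
$|u|\le y|z|$, so $A\ge1+2u^2$. Therefore $u^2\le(y-1)/(y+2)\le2/11$, and
$u>-0.43$ throughout $\cR$.

\paragraph{Step 2: the part $\cR_+$.}
Here $p\le0.1-0.15b$, so that $yp\le0.1$ and $b\ge10bp(1+1.5b)$. From
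(\ref{sys}),
\begin{equation}\label{V}
V'=p(\ell-0.3y)-z\left[Kz+0.3y(1+B)\right].
\end{equation}

Suppose $z\le0$. Then $u\le p$ and $\zeta\ge-\ell b$, and (b) gives
$\ell\ge0.89/(1+b/2)>0.66>0.3y$. If $z<0$, then (c) gives
$0<K|z|\le\ell(B-1)\le1.12b<0.6y$, and in particular $B>1$. Both terms of
(\ref{V}) are thus non-negative, and they vanish together only at $p=z=0$.

Suppose next that $z\ge0$, $\Xi\ge0$ and $p>0$. By (d) this covers all points
with $z>0$. From (\ref{id}),
\begin{equation}\label{xi+}
0\le\xi\le\tfrac78p-\tfrac14b+yu^2\le p\,(1.22-2.5b-3.75b^2).
\end{equation}
Hence $b<1/3$ and $Kz<0.14$. The last bracket is smaller than
$0.75(1-b)K_0$, the difference being at least $0.0325-0.7025b+4.725b^2>0$.
Consequently
\begin{equation}\label{yz+}
yz\le0.75\,\ell p,\qquad u\le p+yz\le1.84p ,
\end{equation}
so the first condition in (d) is strict. From (b) and
$\chi\ge-\frac34b-\frac78p$ we get
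$\ell\ge(0.89+0.15b)/(1.044+0.31b)\ge0.8$. Inserting $z=\ell\xi/K$ in
(\ref{V}),
\begin{equation}
\begin{aligned}
\frac{K_0V'}{\ell p}&\ge(0.625-0.375b)K_0-(1.22-2.5b-3.75b^2)(0.74+b)\\
&\ge0.14-1.63b+5.4b^2>0 .
\end{aligned}
\end{equation}

It remains to check the second condition in (d), whose boundary has two
pieces. On the first, $\Xi=0$ and $z\ge0$. There
\begin{equation}
\Xi'=z\left[yW-\tfrac32y(1+B)-\tfrac78Kz\right]
+\tfrac34b\left(\frac E\ell-2p\right)
+p\left[\frac78\left(\frac E\ell+\ell\right)-\frac32\right].
\end{equation}
By (\ref{gen}) and (\ref{yz+}), $h/\ell=1-(B+C)z/\ell\ge0.89$. With
$u\le0.185$ and $2-\chi\ge2+\frac34b$ this gives $W\ge3.43+1.28b$, so the first
bracket is positive. Moreover $E\ge1-2.24p\ge0.776$. Hence $E/\ell>2p$ and
$E/\ell+\ell\ge2\sqrt E>12/7$, and so $\Xi'>0$.

On the second piece, $z=0$ and $\Xi<0$. Now $\chi=1-B$ and $b\ge B-1$, so
$B-1>3.5p$ and therefore $p<0.066$. Equation (\ref{z0}), with $h\le1.12-p$ and
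$yhp\le0.112$, gives
\begin{equation}
-\Delta z'=(B-1)(E-2hp)-2hp(1+yhp)\ge p\,(1-13.5p)>0 .
\end{equation}
The orbit moves into $z<0$, where the condition holds.

\paragraph{Step 3: the part $\cR_-$.}
By (\ref{id}), (e) and (\ref{gen}),
\begin{equation}
0\le\xi\le X_s:=Y+sy(0.12-0.3Y),\qquad sK\ge\kappa_s:=3.97-s(1+1.3y^2).
\end{equation}
At $p=sP$ we also have $\ell\le\ell_s:=1+s(0.12-P)$. The three functions
$X_s/\kappa_s$, $\ell_sX_s/\kappa_s$ and $\ell_sX_s^2/\kappa_s$ increase with
$s$. Indeed, $P-0.12\le0.165$ and $y(0.3Y-0.12)\le0.041Y$. So the logarithmic
$s$-derivatives of $\ell_s$, $X_s$ and $1/\kappa_s$ are at least $-0.165$,
$-0.041$ and $0.25$ times $(1-s/4)^{-1}$, and $0.165+2\times0.041<0.25$. We may
therefore bound the three functions by their values at $s=1$, where
\begin{equation}
X_1=0.12+0.58Y+0.3Y^2,\qquad \kappa_1=K_0,\qquad \ell_1=1.12-P .
\end{equation}
From (b) and $\chi\ge-0.0875s$ we have $\ell\ge(0.99-p)/(1+0.04375s)$, which
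implies
\begin{equation}\label{ell-}
\ell\ge0.95-P>\tfrac12,\qquad \ell\ge0.99-s(P+0.044).
\end{equation}

Put $U=P+y(0.076+0.21Y)$, $\Lambda=0.12+0.2Y+0.11Y^2$ and
\begin{equation}
G=K_0P-\ell_1X_1^2-2y\,\frac{dP}{dY}\left[K_0\Lambda+(1+y)X_1\right].
\end{equation}
Expanding, and using $Y^{j+1}\le Y^j$, we find for $0\le Y\le1$
\begin{align}
0.1K_0-yX_1&=0.047-0.2Y+0.15Y^2+0.3Y^3>0,\label{p1}\\
(0.076+0.21Y)K_0-\ell_1X_1&\ge0.0045-0.025Y+0.234Y^2-0.21Y^3>0,\label{p2}\\
0.0325+0.1Y-U^2&\ge0.0015-0.0018Y-0.021Y^2+0.071Y^3>0,\label{p3}\\
(0.95-P)\Lambda-P&\ge0.002-0.0036Y+0.0025Y^2>0,\label{p4}\\
G&\ge0.0157-0.06Y+0.1257Y^2-0.0703Y^3>0.\label{p5}
\end{align}
Each right-hand side is at most cubic, so its sign is checked at the end
points and at its one local minimum.

Inequality (\ref{p1}) gives
\begin{equation}\label{yz-}
yz\le0.1s\ell,\qquad h/\ell\ge0.858 .
\end{equation}
Next, $u\le p+(1+0.12s-p)\,syX_s/\kappa_s$, and the right side increases with
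$p$. By (\ref{p2}) it is at most $sU$. By (\ref{p3}) the first condition in
(e) is strict. At $p=sP$, inequalities (\ref{ell-}), (\ref{p4}) and (\ref{p5})
give
\begin{equation}
\frac{(p-sP)'}{s\ell}=P-\frac{\ell\xi^2}{sK}
-2y\,\frac{dP}{dY}\left[\frac p\ell+(1+B)\frac\xi K\right]\ge\frac G{K_0}>0 .
\end{equation}

Now let $\chi=sy\nu$. With $\Gamma=d(y\nu)/dY=0.4875-0.8Y$, equation
(\ref{chi}) gives
\begin{equation}
\Theta:=\frac{(\chi-sy\nu)'}{y}=Wz-s\nu\,\frac E\ell-2s\Gamma(u+z).
\end{equation}
We show that $\Theta>0$, using $0\le u+z\le sP+2z$, $\xi\ge Y-sy\nu$ and
$2\Gamma P\le0.0975-0.21Y^2$.

Consider first $Y\le7/32$, where $\nu\le0$. Here $u^2\le0.0544$ and
$P\le0.136$. It follows that $W\ge3.24$ and $W-4\Gamma\ge1.29+3.2Y$. Also
$\ell\ge0.99-0.18s$ and $sK\le s(k-B^2)\le3.97-1.54s$, so $\ell/K\ge s^2/3$ and
$z\ge s^2(Y+sy|\nu|)/3$. By (\ref{gen}),
\[
\frac E\ell\ge\frac{1-p^2}{1.12-p}-2p\ge0.89-1.3p\ge0.71 .
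\]
Since $(1.29+3.2Y)y\ge1.29$ and $0.43s^3+0.71s\ge1.14s^2$, we obtain
\begin{equation}
\Theta/s^2\ge0.43Y+Y^2+1.14|\nu|-0.0975=0.00225-0.026Y+Y^2>0 .
\end{equation}

Consider next $Y\ge7/32$, where $0\le\nu\le0.3125Y$ and $0\le\chi\le0.062$. Now
(b) gives $\ell\ge0.99-p$. By (\ref{id}) and $\xi\le1$ this implies
$E/\ell\le1.02+z$. It also gives $\ell/K\ge\ell/k\ge0.237s$. With
$\Gamma_+=\max(\Gamma,0)$ and $W\ge3.21-0.34Y$ we have $W-\nu-4\Gamma_+\ge1.8$.
Hence
\begin{equation}
\begin{aligned}
\Theta/s&\ge1.8\times0.237\,(Y-y\nu)-1.02\nu-2\Gamma_+P\\
&\ge0.126-0.19Y+0.17Y^2-2\Gamma_+P .
\end{aligned}
\end{equation}
This is positive if $\Gamma\le0$. If $\Gamma>0$ it is at least
$0.0285-0.19Y+0.38Y^2>0$.

\paragraph{Step 4: the remaining conditions.}
We have seen that (a) is strict. For the upper bound in (b), let $m=1+0.12s$
and note that $1+um-2u^2>0$ for $-0.43<u<0.37$. If $z\le0$, then $m'<0$ at
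once. If $z>0$, then $yz\le0.1sm$ by (\ref{yz+}) and (\ref{yz-}), and
\[
h(1+um-2u^2)\le(m-u)(1+um-2u^2)\le1.12+0.2544u-2u^2\le1.13 .
\]
Thus $m'\le-0.12s(1+m)+0.226sm<0$.

If the lower bound in (b) is saturated with $\zeta>0$, then $z\ge0$ and
$m'\ge1-0.99^2>0$. If it is saturated with $\zeta\le0$, put $j=m-\zeta/2=0.99$.
Since $h+u=m-u\omega$ and $u\omega=h(A-1)\ge-0.007$,
\begin{equation}
j'=1-j^2-\tfrac12j\zeta+u\omega(j-u)\ge0.0199-0.007>0 .
\end{equation}

On the boundary of (c) there are two cases. If $z<0$ and $\zeta=0$, then
$\zeta'=4hBz<0$. If $z=0$ and $\zeta=h(1-B)\ge0$, then $z'>0$ by (\ref{z0}).

Finally, at $y=1$ with $p>0$ we have $y'<0$, so an orbit can only pass from
$\cR_+$ to $y<1$. At such a point of $\cR_+$ we have $z\ge0$ and $\Xi\ge0$,
because $\chi=u^2$ if $z=0$. Hence $\chi\ge-0.0875s$, and (\ref{yz+}) gives
$u\le p\,[1+0.75(1+0.12s-p)]\le0.1765s$. So the point lies in $\cR_-$. This
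proves the Lemma.

\subsection{Global solutions}

Take a small semicircle $(Y,p)=\delta(\cos\theta,\sin\theta)$,
$0\le\theta\le\pi$, in the unstable manifold of $\pH$. For $a\le0.58$ we have
$\gamma<1.01$. By (\ref{plane}), $z>0$ on the half $Y\ge0$, while $\zeta<0$,
$\Xi>0$ and $u<1.85p$ on the half $Y\le0$. Apart from $p\ge0$, the other
conditions are strict at $\pH$. So the semicircle lies in $\cR$ for small
$\delta$.

Follow each of these orbits until it first has $p=0$ or $p=\bar p$. By the
Lemma it stays in $\cR$ up to that time. It cannot reach $(p,y)=(0,1)$, because
$V$ is positive and increasing while $y\ge1$, and $y$ decreases once $y\le1$.
The exit point therefore lies in one of the sets
\begin{equation}
\Sigma_-=\{p=0,\ y<1\},\qquad \Sigma_+=\{p=\bar p\}\cup\{p=0,\ y>1\},
\end{equation}
whose closures meet only at $(p,y)=(0,1)$.

At an exit point the orbit leaves the strip $0\le p\le\bar p$ immediately. For
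$p=\bar p>0$ this is part of the Lemma. For $p=0$ and $z\ne0$ we have
$p'=-Kz^2<0$. For $p=z=0$, equation (\ref{z0}) gives
\begin{equation}\label{rest}
\Delta z'=1-y\neq0,
\end{equation}
and $p$ becomes negative at third order in $\tau$. It follows that the exit
point is continuous in $\theta$, and that the two sets of $\theta$ with exit
through $\Sigma_\pm$ are open. They are disjoint, $\theta=0$ exits through
$\Sigma_-$, and $\theta=\pi$ exits through $\Sigma_+$. Let $(\theta_*,\pi]$ be
the largest interval with exit through $\Sigma_+$. Then $\theta_*$ belongs to
neither set, so its orbit stays in $\cR$ for all later $\tau$.

This orbit converges to $\pL$. If it remained in $y\ge1$, then $V$ would be a
positive constant on its limit set. By the Lemma, $p=z=0$ and $y>1$ there. The
limit set is invariant, so this contradicts (\ref{rest}). Hence $y$ falls below
$1$ and then decreases. If its limit were positive, we would have $u+z=0$ on
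the limit set, so $p=z=0$, which is the same contradiction. Thus $y\to0$. On
$y=0$ the equations $m'=1-m^2$ and $\zeta'=-m\zeta$ show that a backward orbit
contained in $\cR$ lies on the line (\ref{line}). The only complete orbit of
that line in $\cR$ is $\pL$.

Now let $\theta\downarrow\theta_*$. The exit time tends to infinity. The value
of $y$ at the exit tends to zero, since $y$ is monotonic in $\cR_-$. Any limit
of the exit points therefore has $y=0$ and $p=0.285s$, and its backward orbit
lies in $\cR$. So it is the point of the line (\ref{line}) with
\begin{equation}
p=0.285s\in\left(\tfrac1{k+1},\,1\right).
\end{equation}
This point belongs to the basin of $\pF$, which is open. Hence there is a
$\theta_1>\theta_*$ such that all orbits with $\theta\in(\theta_*,\theta_1]$ run
from $\pH$ to $\pF$. On this interval $\varepsilon(\theta)$ is continuous and
positive, and the values (\ref{BPS}) are approached as
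$\theta\downarrow\theta_*$. In particular $\varepsilon$ takes every value
between $0$ and $\varepsilon_0:=\varepsilon(\theta_1)$. Together with
(\ref{recover}) and the description of the horizon in \S2.2, this proves (i).

\subsection{Near-extremal black holes}

Here and in \S2.6 we use the following standard fact \cite{CFL}. Suppose that
an analytic vector field has a fixed point with a simple eigenvalue
$\lambda>0$, and that none of $2\lambda,3\lambda,\ldots$ is an eigenvalue. Then
there is a solution which leaves along the eigenvector and is a convergent
power series in the exponential of $\lambda$ times the flow parameter. It
depends analytically on any further parameters.

At a non-degenerate horizon $h$ is infinite. We therefore use $\hat u=hu$,
$\hat z=hz$ and $\eta=h^{-2}$, with $\ln N$ as the flow parameter. Equations
(\ref{EL}) are linear in $u'$, $z'$ and $J=h'+h^2$, with determinant $-\Delta$
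and with coefficients polynomial in $y,\hat u,\hat z,\eta$. Hence
\begin{equation}
\begin{aligned}
\frac{d\hat u}{d\ln N}&=u'+(\eta J-1)\hat u, &
\frac{d\eta}{d\ln N}&=2\eta(1-\eta J),\\
\frac{d\hat z}{d\ln N}&=z'+(\eta J-1)\hat z,\qquad &
\frac{dy}{d\ln N}&=-2\eta y(\hat u+\hat z)
\end{aligned}
\end{equation}
is analytic near $y=1$, $\hat u=\hat z=\eta=0$. On $\eta=0$ both $y$ and
$E=1-2\hat u+2y\hat z$ are constant. For $y=E=1$ the remaining equation is
$d\hat z/d\ln N=-2\hat z+O(\hat z^2)$. By the implicit function theorem there is
a fixed point on $\eta=0$ for each $(y_H,E_H)$ near $(1,1)$. Its only positive
eigenvalue is $2$. It therefore emits a solution which is a power series in
$N^2$, with $\eta/N^2>0$ at $N=0$. Since $dr/dN^2=\rho\sqrt\eta/(2N)$, this
solution has an analytic non-degenerate horizon.

The member with $y_H=E_H=1$ is $y=1$, $u=z=0$, $h=\coth\tau$. It lies in the two
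dimensional stable manifold of $\pH$. Linearizing (\ref{sys}) about it gives
\begin{equation}
p'=hp,\qquad Y'=4z+2p,\qquad (k-1)(z'+hz)=Y+2hp .
\end{equation}
A variation of the horizon data produces $p=-\frac12\delta E_H\sinh\tau$. If
$\delta E_H=0$, it produces $Y=-\delta y_H\,P_\gamma(\cosh\tau)$, where
$P_\gamma$ is the Legendre function. Both grow with $\tau$. So no non-zero
variation is tangent to the stable manifold. The two-parameter family, taken at
a fixed small value of $\eta$, is thus a disc transverse to that manifold.

The inclination lemma \cite{PdM} states that the forward images of such a disc
contain discs which converge to any given compact disc of the unstable
manifold. Given $\varepsilon<\varepsilon_0$, choose a closed arc in
$(\theta_*,\theta_1]$ on which $\varepsilon(\theta)$ takes both smaller and
larger values. This arc is a uniform limit of arcs lying on non-extremal
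solutions, with $(y_H,E_H)\to(1,1)$. Eventually these arcs lie in the basin of
$\pF$, and by continuity each contains an orbit with the prescribed
$\varepsilon$. A subsequence converges to an extremal orbit.

The interval of $\tau$ spent near $\pH$, where $h\simeq1$, tends to infinity.
With $N=1$ at infinity, the value of $N$ on the initial disc therefore tends to
zero. So does $T=(N/2\pi\rho\sqrt\eta)_{r=r_H}$. Finally
$S/\mathcal A=(1+y_H)/4\to1/2$. This proves (ii).

\subsection{The critical coupling}

For $\gamma<2$ the eigenvalue $1$ at $\pH$ gives a power series in $\e^\tau$,
or equivalently in $x$, which begins with
\begin{equation}
u\simeq(1-a^2)\e^\tau,\qquad z\simeq2a^2\e^\tau,\qquad
p\simeq(1-3a^2)\e^\tau,\qquad Y\simeq2(1+a^2)\e^\tau .
\end{equation}
This is the solution of Ref.~\cite{CGO}. For $0<a^2<1/3$ it starts in $\cR_-$
with $p>0$. Because $z=a^2(\ell-\zeta-hB)$, the system in the variables
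$(y,p,m,\zeta)$ is analytic in $a^2$ also at $a=0$, and so is this solution.

At $a=0$ it is the extremal RN solution, with $p'=p(1-p)$, and it converges to
the sink $\pF$. For small $a$ it therefore still converges to $\pF$ with $p>0$,
and it leaves $\cR$ through $\Sigma_+$. At $a^2=1/3$ the equation for $p$ gives
$p\simeq-Kz^2<0$ near $\pH$. For slightly smaller $a$ the orbit thus leaves
through $\Sigma_-$.

Both kinds of exit are open conditions on $a$. Let $(0,a_c)$ be the largest
interval with exit through $\Sigma_+$, so that $0<a_c<1/\sqrt3$. The argument
of \S2.4 now applies with $a$ in place of $\theta$. It shows that the orbit
converges to $\pL$ at $a=a_c$. It also shows that for $a$ slightly below $a_c$
the orbit converges to $\pF$, with the limits (\ref{BPS}). This proves (iii).

\section{Discussion}

We have proved that the Gauss-Bonnet term stretches the horizon of the extremal
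dilatonic black hole for all $0<a\le0.58$, including $a=1/2$. The solutions
depend on two parameters, $q_e$ and $\phi_\infty$, like those of the
uncorrected theory, and their entropy is independent of $\phi_\infty$. They
exist for arbitrarily small $\varepsilon=\rho_0^2/Q_e^2$. This is the regime of
a small black hole, whose horizon is much smaller than the scale of the
exterior field.

These results agree with the computation of Refs.~\cite{CGO,Chen}, which follows
a single orbit. There $\e^{2a\phi_\infty}/q_e$ was seen to vanish at
$a_{\rm cr}$, and the mass and charges to approach (\ref{BPS}). Part (iii)
accounts for this behavior: the analytic orbit ends on the linear dilaton
background instead of flat space. It is natural to identify $a_c$ with
$a_{\rm cr}$, although we have not computed $a_c$. Asymptotically flat
solutions with the same horizon geometry exist on both sides of this value.

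The new solutions are less regular than the analytic one. The tidal forces on
an infalling observer involve $d^2\rho/dr^2$, which in general behaves as
$x^{\gamma-2}$. It is then unbounded at the horizon, though integrable for
$a>1/\sqrt3$. Such behavior is common for extremal horizons \cite{HKS}, and by
(ii) it is removed by an arbitrarily small temperature.

The number $0.58$ comes from our estimates and is not claimed to be optimal.
There is a different obstruction for $a>1$. In that case $\Delta=k-1<0$ at
$\pH$ and $\Delta=k>0$ at $\pF$, so any connecting solution must cross a point
where the field equations degenerate. The interval $0.58<a\le1$, and the
stability of the solutions, remain open.

\end{document}
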